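\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A short proof of ergodicity for generalized Ornstein--Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Kevei's ergodic theorem for generalized
Ornstein--Uhlenbeck processes. It uses the affine dependence on the initial value, and needs
neither the generator nor the ergodic theory of Harris processes. One further induction
gives the polynomial, stretched exponential and exponential rates of convergence together.
We also show that the constant in the stretched exponential rate must be corrected, and we
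identify its critical value.
\end{abstract}

\section{Introduction}

Throughout, $(U_t, L_t)_{t \geq 0}$ is a L\'evy process in $\R^2$ with triplet
$((\gamma_U, \gamma_L), \Sigma, \nu)$. The triplet refers to the truncation $I(|z| \leq 1)$,
where $|z|$ is the Euclidean norm of $z = (z_1, z_2)$. We write $\sigma_U^2$ for the upper
left entry of $\Sigma$, and $\nu_U$ for the L\'evy measure of $U$. Our subject is the Markov
process that solves
\begin{equation} \label{eq:SDE}
\d V_t = V_{t-} \d U_t + \d L_t, \quad V_0 = x.
\end{equation}
By linearity,
\begin{equation} \label{eq:affine}
V_t = \Phi_t(x) := A_t x + B_t, \qquad
A_t = e^{U_t - \sigma_U^2 t/2} \prod_{s \leq t} (1 + \Delta U_s) e^{-\Delta U_s},
\end{equation}
where $B$ is the solution started at $0$. Since solutions are unique and the increments of
$(U,L)$ are independent and stationary, $\Phi_{s+t}$ is the composition of $\Phi_s$ with an
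independent copy of $\Phi_t$.

\medskip

The link between such processes and random affine recursions goes back to de Haan and
Karandikar \cite{dHK}. The stationary solutions of (\ref{eq:SDE}) were characterized by
Behme, Lindner, and Maller \cite{BLM}. Kevei \cite{K} gave conditions on the triplet for
convergence in total variation, and obtained three rates of convergence. His proof shows that
the extended generator acts on certain unbounded functions, finds its asymptotics on each of
them, and then applies the theorems of Meyn and Tweedie \cite{MT3} and of Douc, Fort, and
Guillin \cite{DFG}.

Here we prove these results directly. Weak convergence follows from (\ref{eq:affine}) and the
law of large numbers. Weak convergence in turn upgrades Kevei's petiteness assumption to a
minorization at one fixed time, and Doeblin's argument then gives ergodicity. For the rates we
run two solutions with the same noise, so that a single random walk bounds the logarithms of
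both. Apart from basic facts on L\'evy processes and linear equations, the proofs are
self-contained.

The closest earlier approaches are those of Lee \cite{L}, who treats the sampled process as an
affine recursion under moment assumptions on its coefficients, and of Alsmeyer \cite{A}, who
obtains total variation rates for iterated random Lipschitz maps. Both rest on the theory of
Harris chains. Short proofs of general Harris theorems, which start from a drift condition and
a fixed-time minorization or coupling condition, are due to Hairer and Mattingly \cite{HM} and
to Ca\~nizo and Mischler \cite{CM}. The sources of the individual ideas are given in
Section \ref{sect:method}.

\smallskip

Section \ref{sect:main} states the theorems and compares them with \cite{K}.
Section \ref{sect:method} sets out the four propositions on which they rest, and
Section \ref{sect:proofs} gives the proofs. The ergodic theorem itself needs only
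Propositions \ref{prop:moments}, \ref{prop:weak} and \ref{prop:small}.

\section{Main results and discussion} \label{sect:main}

\subsection{Results}

Let $P_t(x, \cdot)$ be the law of $\Phi_t(x)$. For a signed measure $\mu$ put
$\mu(f) = \int f \d \mu$ and $\| \mu \|_g = \sup_{|f| \leq g} \mu(f)$. The total variation norm
$\| \mu \|$ is the case $g \equiv 1$. A set $K$ is \textit{petite for the skeleton chain}
$(V_{n\delta})$, $\delta > 0$, if there are probability weights $(w_i)_{i \geq 0}$ and a nonzero
measure $\phi$ with
\begin{equation} \label{eq:petite}
\sum_{i \geq 0} w_i P_{i\delta}(x, \cdot) \geq \phi, \quad x \in K.
\end{equation}
The standing assumption of \cite{K} is
\begin{equation} \tag{H}
\nu_U(\{-1\}) = 0, \text{ and every compact set is petite for some skeleton chain.}
\end{equation}
Define
\begin{align*}
m & = \gamma_U - \frac{\sigma_U^2}{2}
+ \int_{\R^2} \big[ \log |1 + z_1| - z_1 I(|z| \leq 1) \big] \nu(\d z), \\
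m_\beta & = \gamma_U - \frac{(1-\beta) \sigma_U^2}{2}
+ \int_{\R^2} \Big[ \frac{|1 + z_1|^\beta - 1}{\beta} - z_1 I(|z| \leq 1) \Big] \nu(\d z).
\end{align*}
These are the left-hand sides of the two drift conditions in \cite{K}. There the integrands are
truncated by $I(|z_1| \leq 1)$, and the difference
$\int z_1 I(|z_1| \leq 1 < |z|) \nu(\d z)$ appears as a separate term. We allow $m = -\infty$.

The main theorem is the following.

\begin{theorem} \label{thm:erg}
Suppose that {\rm (H)} holds, $\int_{|z| > 1} \log |z| \, \nu(\d z) < \infty$, and $m < 0$.
Then $V$ has an invariant probability measure $\pi$, and
\[
\lim_{t \to \infty} \| P_t(x, \cdot) - \pi \| = 0, \quad x \in \R.
\]
\end{theorem}

Higher moments give rates. Constants denoted by $C$ never depend on $x$ or $t$.

\begin{theorem} \label{thm:poly}
If, in addition to the assumptions of Theorem \ref{thm:erg},
$\int_{|z| > 1} (\log |z|)^\alpha \nu(\d z) < \infty$ for some $\alpha > 1$, then
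\[
\| P_t(x, \cdot) - \pi \| \leq C (1 + \log^+ |x|)^\alpha \, t^{1-\alpha}, \quad x \in \R, \ t > 0.
\]
\end{theorem}

\begin{theorem} \label{thm:stretched}
If, in addition to the assumptions of Theorem \ref{thm:erg},
$\int_{|z| > 1} \exp \{ \gamma (\log |z|)^\alpha \} \nu(\d z) < \infty$ for some
$\alpha \in (0,1)$ and $\gamma > 0$, then for each $0 < \kappa < \gamma |m|^\alpha$
\[
\| P_t(x, \cdot) - \pi \| \leq C \exp \{ \gamma (\log^+ |x|)^\alpha \} \, e^{-\kappa t^\alpha},
\quad x \in \R, \ t \geq 0.
\]
\end{theorem}

\begin{theorem} \label{thm:exp}
Suppose that {\rm (H)} holds, and that for some $\beta \in (0,1]$ we have
$\int_{|z| > 1} |z|^\beta \nu(\d z) < \infty$ and $m_\beta < 0$. Put $g(x) = 1 + |x|^\beta$.
Then there are an invariant probability measure $\pi$ and $\rho < 1$ with
\[
\| P_t(x, \cdot) - \pi \|_g \leq C g(x) \rho^t, \quad x \in \R, \ t \geq 0.
\]
\end{theorem}

These correspond to Theorems 1--4 of \cite{K}, always cited in the arXiv version of June 2016.
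There are three differences.
\begin{enumerate}
\item Theorems 1--3 of \cite{K} also assume that $\log |1 + z|$ is $\nu_U$-integrable near $-1$.
We do not need this.
\item The weights in Theorems 2 and 3 of \cite{K} are written with $\log |x|$, which is meaningful
only for large $|x|$. For $|x| \geq e$ they agree with ours up to a constant factor.
\item Theorem 3 of \cite{K} states the rate $t^{1-\alpha} e^{-(t/\alpha)^\alpha}$. For $t \geq 1$
this follows from Theorem \ref{thm:stretched} when $\gamma |m|^\alpha > \alpha^{-\alpha}$. When
$\gamma |m|^\alpha < \alpha^{-\alpha}$ it is false in general, as shown in the next subsection.
\end{enumerate}

The case $\lambda = \nu_U(\{-1\}) > 0$, which \cite{K} treats by quoting a result on restarted
processes, is immediate from (\ref{eq:affine}). There $\p \{ A_t \neq 0 \} = e^{-\lambda t}$, so
$\| \mu P_t - \mu' P_t \| \leq 2 e^{-\lambda t}$ for all initial laws $\mu, \mu'$. Hence
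$P_t(x, \cdot)$ is Cauchy in total variation, its limit $\pi$ is invariant, and
$\| P_t(x, \cdot) - \pi \| \leq 2 e^{-\lambda t}$.

\subsection{A special case}

Compound Poisson driven Ornstein--Uhlenbeck processes were used by Fort and Roberts \cite{FR} to
exhibit slow convergence. An example of this kind shows that the threshold $\gamma |m|^\alpha$
cannot be raised.

\begin{proposition} \label{prop:example}
Let $\alpha \in (0,1)$, $\gamma' > \gamma > 0$, and $U_t = - \theta t$ with $\theta > 0$. Let $L$ be
compound Poisson with rate $1$ and jumps distributed as $J$, where
$\p \{ J > e^u \} = e^{-\gamma' u^\alpha}$, $u \geq 0$. Then the assumptions of
Theorem \ref{thm:stretched} hold with $m = -\theta$, and for some $c_0 > 0$
\[
\| P_t(0, \cdot) - \pi \| \geq c_0 \, e^{-\gamma' (\theta t)^\alpha}, \quad t \geq 0.
\]
\end{proposition}

Adding the drift $\theta x t$ to $L$ translates the process and $\pi$ by $x$, so the same lower
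bound can be arranged at any starting point. If $\gamma \theta^\alpha < \alpha^{-\alpha}$ and
$\gamma'$ is close to $\gamma$, it contradicts the rate $t^{1-\alpha} e^{-(t/\alpha)^\alpha}$.

\section{The affine map method} \label{sect:method}

\subsection{Moments and weak convergence}

For an affine map $\Phi(x) = ax + b$ put $H(\Phi) = \log^+ (|a| + |b|)$, and write
$H_t = H(\Phi_t)$. Then
\begin{equation} \label{eq:H}
H(\Phi \circ \Phi') \leq H(\Phi) + H(\Phi'), \qquad \log^+ |\Phi(x)| \leq \log^+ |x| + H(\Phi).
\end{equation}
Each moment assumption above has the form
\begin{equation} \label{eq:Gmoment}
\int_{|z| > 1} G(\log |z|) \, \nu(\d z) < \infty,
\end{equation}
where $G$ is one of the following functions of $u \geq 0$:
\[
\text{(a) } (1+u)^\alpha, \ \alpha \geq 1; \qquad
\text{(b) } e^{\gamma u^\alpha}, \ 0 < \alpha < 1; \qquad
\text{(c) } e^{\beta u}, \ 0 < \beta \leq 1.
\]
In each case $G$ is increasing and log-concave, $G(0) = 1$, and $G(u) \leq C e^u$. In particular,
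$G(u+v) \leq G(u) G(v)$.

\begin{proposition} \label{prop:moments}
Let $\nu_U(\{-1\}) = 0$ and let (\ref{eq:Gmoment}) hold. Then $\E G(H_t) < \infty$ for all $t$, and
$\E \log |A_1| = m$. In case {\rm (c)}, also $\E |A_t|^\beta = e^{\beta m_\beta t}$.
\end{proposition}

The moment bound adapts the usual argument for submultiplicative moments of a L\'evy process
\cite[Theorem 25.3]{S}. The next statement is the classical convergence of perpetuities; see
Vervaat \cite{V}.

\begin{proposition} \label{prop:weak}
Under the assumptions of Theorem \ref{thm:erg} there is a probability measure $\pi$, invariant for
every $P_t$, such that $\mu P_n \to \pi$ weakly as $n \to \infty$ for every initial law $\mu$.
\end{proposition}

\subsection{Drift conditions} \label{subsect:drift}

This subsection is needed only for the rates. Assume the hypotheses of Theorem \ref{thm:erg} and
(\ref{eq:Gmoment}), and fix $0 < c < |m|$. For $R \geq 1$ put
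\[
\xi = \log \Big( |A_1| + \frac{1 + |B_1|}{R} \Big), \qquad \ell = \log R,
\]
so that $-\ell \leq \xi \leq H_1 + \log 2$. By Proposition \ref{prop:moments} and monotone
convergence, $\E \xi \downarrow m$ as $R \to \infty$. Fix $R$ with $\E \xi < -c$; then $\ell > c$.
The point of this definition is that
\begin{equation} \label{eq:walk}
\log^+ |\Phi_1(x)| \leq y + \xi \quad \text{whenever } y \geq \ell \text{ and } |x| \leq e^y.
\end{equation}
For $s \geq 1$ and $u \geq 0$ let
\[
F_s(u) = \frac{G(s+u)}{G(s)} \ \text{ in cases (a) and (b)}, \qquad
F_s(u) = e^{\beta u / s} \ \text{ in case (c)}.
\]
Each $F_s$ is increasing and log-concave, $F_s(0) = 1$, and $F_s \leq G$. Moreover, $F_s \to 1$
pointwise as $s \to \infty$.

\begin{proposition} \label{prop:drift}
If $s$ is large enough, then $\E F_s(y + \xi) \leq F_s(y - c)$ for all $y \geq \ell$.
\end{proposition}

Flattening a log-concave rate by a shift is a familiar device of renewal theory \cite{SW}. The
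time-dependent bound that we derive from Proposition \ref{prop:drift} is in the spirit of
\cite{DFMS, DMS}.

\subsection{Petite sets}

The sum over times in (\ref{eq:petite}) can be replaced by a single time.

\begin{proposition} \label{prop:small}
Under the assumptions of Theorem \ref{thm:erg}, for each compact $K$ there are an integer
$k \geq 1$, $\varepsilon > 0$, and a probability measure $\psi$ with
$P_k(x, \cdot) \geq \varepsilon \psi$ for all $x \in K$.
\end{proposition}

For irreducible aperiodic chains this is part of the general theory \cite[Theorem 5.5.7]{MT}.
Weak convergence permits a short direct proof. The idea of extracting a lower bound from the
absolutely continuous part of a kernel is known from partially integral semigroups; see Pich\'or
and Rudnicki \cite{PR}. The passage from a lower bound to convergence is Doeblin's argument, in
the form of Lasota and Yorke \cite{LY}.

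\section{Proofs} \label{sect:proofs}

\subsection{Moments and weak convergence}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Remove from $(U,L)$ the jumps with $|z| > 1$. They occur at a finite rate $\lambda_0$,
independently of the remainder. The remainder has bounded jumps, so by the It\^o isometry and
Gronwall's lemma the coefficients of its solution map $\widetilde \Phi_s$ have bounded second
moments for $s \leq t$. Since $G(u) \leq C e^u$,
\[
M := \sup_{s \leq t} \E G(H(\widetilde \Phi_s)) < \infty.
\]
A removed jump $z$ acts by $x \mapsto (1 + z_1) x + z_2$, a map with $H \leq \log (3|z|)$. Given
that there are exactly $n$ such jumps in $(0,t]$, and given their times, $\Phi_t$ is a composition
of $n$ jump maps and $n+1$ maps distributed as some $\widetilde \Phi_s$, all independent. By
(\ref{eq:H}) and the submultiplicativity of $G$,
\[
\E G(H_t) \leq e^{-\lambda_0 t} \sum_{n \geq 0} \frac{t^n}{n!} M^{n+1}
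\Big( \int_{|z| > 1} G(\log (3|z|)) \, \nu(\d z) \Big)^n < \infty.
\]

Next insert the L\'evy--It\^o decomposition of $(U,L)$ into (\ref{eq:affine}). This gives
\[
\log |A_t| = \Big( \gamma_U - \frac{\sigma_U^2}{2} \Big) t + \sigma_U W_t + Y_t
+ \sum_{s \leq t} q(\Delta U_s, \Delta L_s), \qquad
q(z) = \log |1 + z_1| - z_1 I(|z| \leq 1).
\]
Here $W$ is a standard Brownian motion, and $Y$ is the compensated sum of the jumps $\Delta U_s$
with $|(\Delta U_s, \Delta L_s)| \leq 1$. Both have mean zero, and
$q^+(z) \leq \log (2|z|) I(|z| > 1)$ is $\nu$-integrable. Hence $\E \log |A_1| = m$.

The display also shows that $\log |A|$ is a L\'evy process with jumps $\log |1 + \Delta U_s|$. The
L\'evy--Khintchine formula remains valid at a real argument at which the exponential moment is
finite \cite[Theorem 25.17]{S}. In case (c) it gives
\[
\frac{1}{t} \log \E |A_t|^\beta = \beta \Big( \gamma_U - \frac{\sigma_U^2}{2} \Big)
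+ \frac{\beta^2 \sigma_U^2}{2}
+ \int \big[ |1 + z_1|^\beta - 1 - \beta z_1 I(|z| \leq 1) \big] \nu(\d z) = \beta m_\beta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Let $\Psi_i(x) = a_i x + b_i$ be independent copies of $\Phi_1$. Then $P_n(x, \cdot)$ is the law of
\[
\Psi_1 \circ \dots \circ \Psi_n(x) = a_1 \cdots a_n x + \sum_{i=1}^n a_1 \cdots a_{i-1} b_i.
\]
By Proposition \ref{prop:moments} with $G(u) = 1 + u$ and the strong law of large numbers,
$n^{-1} \log |a_1 \cdots a_n| \to m < 0$ and $n^{-1} \log^+ |b_n| \to 0$ almost surely. So for every
$x$ the displayed variable converges almost surely to
\begin{equation} \label{eq:Z}
Z = \sum_{i \geq 1} a_1 \cdots a_{i-1} b_i.
\end{equation}
Let $\pi$ be the law of $Z$. Then $\mu P_n \to \pi$ weakly for every $\mu$. Since $Z = \Psi_1(Z')$
with $Z'$ of law $\pi$ and independent of $\Psi_1$, we have $\pi P_1 = \pi$. Finally,
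$\pi P_t = (\pi P_t) P_n \to \pi$, so $\pi P_t = \pi$.
\end{proof}

\subsection{Drift conditions}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
The variable $\zeta = \xi + c$ satisfies $\zeta \geq -\ell$, $\E \zeta < 0$, and
$\E G(\zeta^+) < \infty$. In case (c) we need $\E e^{\beta \zeta / s} \leq 1$. This holds for large
$s$, because $v \mapsto \E e^{v \zeta}$ has right derivative $\E \zeta < 0$ at $0$.

In cases (a) and (b), put $w = s + y - c \geq s$. We need $\E G(w + \zeta) \leq G(w)$ for all large
$w$. The derivative of $\log G'(u)$ equals $(\alpha - 1)/(1+u)$ in case (a), and
$\gamma \alpha u^{\alpha - 1} - (1 - \alpha)/u$ in case (b). On some half-line $[w_0, \infty)$,
$w_0 > 0$, it is nonnegative and nonincreasing, and it tends to $0$. Therefore
\[
\frac{G(w + \zeta) - G(w)}{G'(w)} = \int_0^\zeta \frac{G'(w+v)}{G'(w)} \, \d v \to \zeta,
\quad w \to \infty.
\]
For $w \geq w_0 + \ell$ the integrand is at most $1$ if $-\ell \leq v \leq 0$, and at most
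$G'(w_0 + v)/G'(w_0)$ if $v \geq 0$. So the left-hand side is dominated by the integrable variable
$\ell + G(w_0 + \zeta^+)/G'(w_0)$, and its expectation tends to $\E \zeta < 0$.
\end{proof}

\subsection{Petite sets}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Enlarge $K$ so that $\pi(K) > 0$. Integrating (\ref{eq:petite}) over $K$ against $\pi$ gives
$\pi \geq \pi(K) \phi$. After shrinking $\phi$ we may thus assume $\phi \leq \pi$.

Write $\mu \wedge \pi$ for the largest measure below both $\mu$ and $\pi$. It is subadditive in
$\mu$, and $\| P_t(x, \cdot) \wedge \pi \|$ is nondecreasing in $t$ because $\pi$ is invariant.
Choose $j$ with $\sum_{i > j} w_i \leq \| \phi \| / 2$, and an integer $N \geq j \delta$. For
$x \in K$,
\[
\| \phi \| \leq \sum_{i \leq j} \| P_{i\delta}(x, \cdot) \wedge \pi \| + \frac{\| \phi \|}{2}
\leq (j+1) \| P_N(x, \cdot) \wedge \pi \| + \frac{\| \phi \|}{2}.
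\]
So $\chi_x := P_N(x, \cdot) \wedge \pi$ has mass at least $\omega := \| \phi \| / (2j+2) > 0$ for
every $x \in K$.

By Fubini's theorem it follows that $\Gamma(\d v, \d y) = \pi(\d v) P_N(v, \d y)$ gives mass at most
$1 - \omega \pi(K) < 1$ to each $\pi \otimes \pi$-null set. By the Lebesgue decomposition, there is a
Borel function $p \colon \R^2 \to [0,1]$ with positive $\pi \otimes \pi$-integral such that
\[
\Gamma(\d v, \d y) \geq p(v,y) \, \pi(\d v) \pi(\d y).
\]

For bounded continuous $f$, Proposition \ref{prop:weak} gives $P_n f \to \pi(f)$ pointwise, hence in
$L^1(\pi)$. These functions are dense in $L^1(\pi)$, on which $P_n$ is a contraction, so the
$L^1(\pi)$ convergence holds for all bounded Borel $f$. Thus, with $p_y = p(\cdot, y)$ and
$h(y) = \pi(p_y)$,
\[
e_n(y) := \pi \big( | P_n p_y - h(y) | \big) \to 0 \quad \text{for every } y.
\]

Now let $x \in K$. Since $\chi_x P_n \leq \pi$, this measure has a density $f_n$ with respect to
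$\pi$. Integrating $f_n(v)$ against the lower bound for $\Gamma$, we get
\[
P_{2N+n}(x, \d y) \geq \chi_x P_n P_N (\d y) \geq \pi(f_n p_y) \, \pi(\d y)
= \chi_x (P_n p_y) \, \pi(\d y) \geq \big( \omega h(y) - e_n(y) \big)^+ \pi(\d y).
\]
The last step uses $\chi_x \leq \pi$ and $\| \chi_x \| \geq \omega$. The measure on the right does not
depend on $x$, and its mass tends to $\omega \pi(h) > 0$. Take $k = 2N + n$ with $n$ large.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
For initial laws $\mu, \mu'$ the distance $\| \mu P_t - \mu' P_t \|$ is nonincreasing in $t$. Let
$\Theta \leq 2$ be the supremum of its limit over all $\mu, \mu'$. Choose a compact interval $K$ whose
interior has $\pi$-measure greater than $1/2$, and take $k, \varepsilon, \psi$ from
Proposition \ref{prop:small}. Given $\mu, \mu'$, Proposition \ref{prop:weak} provides an $n$ such that
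both $\mu P_n$ and $\mu' P_n$ give $K$ mass at least $1/2$. Then
\[
\mu P_{n+k} = \tfrac{\varepsilon}{2} \psi + \big( 1 - \tfrac{\varepsilon}{2} \big) \mu_1, \qquad
\mu' P_{n+k} = \tfrac{\varepsilon}{2} \psi + \big( 1 - \tfrac{\varepsilon}{2} \big) \mu_1'
\]
with probability measures $\mu_1, \mu_1'$. The common part cancels in the difference, so
$\Theta \leq (1 - \varepsilon/2) \Theta$, and $\Theta = 0$. Take $\mu$ to be the point mass at $x$
and $\mu' = \pi$.
\end{proof}

All three rates come from the next lemma.

\begin{lemma} \label{lemma:rate}
In the setting of Subsection \ref{subsect:drift}, there is an $s$ such that
\[
\| P_t(x, \cdot) - \pi \| \leq C \, G(\log^+ |x|) \sum_{n \geq \lfloor t \rfloor} \frac{1}{F_s(cn)},
\quad x \in \R, \ t \geq 0.
\]
\end{lemma}

\begin{proof}
Take $k, \varepsilon$ from Proposition \ref{prop:small} for $K = [-R, R]$. Fix $s$ so large that
$F = F_s$ satisfies Proposition \ref{prop:drift} and
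\begin{equation} \label{eq:choice}
1 - \varepsilon + 2 \, \E [ F(\ell + H_k) - 1 ] \leq \frac{1}{F(ck)}.
\end{equation}
This is possible by dominated convergence, as $F_s \leq G$ and $F_s \to 1$. For $y \geq 0$ let
\[
d_n(y) = \sup \Big\{ \tfrac12 \| P_n(x, \cdot) - P_n(x', \cdot) \| : \, |x|, |x'| \leq e^y \Big\} \leq 1.
\]
If $j \leq n$ and $X, X'$ have laws $P_j(x, \cdot)$, $P_j(x', \cdot)$, then the Markov property gives
\begin{equation} \label{eq:coupling}
\tfrac12 \| P_n(x, \cdot) - P_n(x', \cdot) \| \leq \E [ d_{n-j}(D) I(X \neq X') ],
\qquad D = \log^+ \max \{ |X|, |X'| \}.
\end{equation}
We prove by induction on $n$ that
\begin{equation} \label{eq:induction}
d_n(y) \leq F(ck) \frac{F(y)}{F(cn)}, \quad y \geq 0.
\end{equation}
If $n \leq k$ or $y \geq cn$, the right-hand side is at least $1$. So let $n > k$, $y < cn$, and
$|x|, |x'| \leq e^y$.

If $y \geq \ell$, apply (\ref{eq:coupling}) with $j = 1$, $X = \Phi_1(x)$ and $X' = \Phi_1(x')$. By
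(\ref{eq:walk}), $D \leq y + \xi$. The induction hypothesis and Proposition \ref{prop:drift} give
\[
d_n(y) \leq F(ck) \frac{\E F(y + \xi)}{F(cn - c)} \leq F(ck) \frac{F(y-c)}{F(cn - c)}
\leq F(ck) \frac{F(y)}{F(cn)}.
\]
The last step holds because $F(u)/F(u-c)$ is nonincreasing in $u$, by log-concavity.

If $y < \ell$, then $x, x' \in K$. Apply (\ref{eq:coupling}) with $j = k$, choosing the pair so that
$\p \{ X = X' \} \geq \varepsilon$, as Proposition \ref{prop:small} allows. By (\ref{eq:H}), each of
$\log^+ |X|$ and $\log^+ |X'|$ is stochastically dominated by $\ell + H_k$. Since $F \geq 1$,
\[
\E [ F(D) I(X \neq X') ] \leq \p \{ X \neq X' \} + \E [ F(\log^+ |X|) - 1 ] + \E [ F(\log^+ |X'|) - 1 ]
\leq \frac{1}{F(ck)}
\]
by (\ref{eq:choice}). The induction hypothesis and the submultiplicativity of $F$ now give
$d_n(y) \leq 1/F(cn - ck) \leq F(ck)/F(cn)$. This completes the proof of (\ref{eq:induction}).

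Finally, $P_{n+1}(x, \cdot) = \E P_n(\Phi_1(x), \cdot)$. So Theorem \ref{thm:erg} and (\ref{eq:H}) yield
\[
\| P_t(x, \cdot) - \pi \| \leq \sum_{n \geq \lfloor t \rfloor} \| P_n(x, \cdot) - P_{n+1}(x, \cdot) \|
\leq 2 \sum_{n \geq \lfloor t \rfloor} \E \, d_n(\log^+ |x| + H_1).
\]
Insert (\ref{eq:induction}) and use $\E F(\log^+ |x| + H_1) \leq G(\log^+ |x|) \, \E G(H_1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:poly} and \ref{thm:stretched}]
In cases (a) and (b), $F_s(cn) \geq G(cn)/G(s)$. In case (a) the sum in Lemma \ref{lemma:rate} is
therefore at most $C (1 + \lfloor t \rfloor)^{1-\alpha} \leq C t^{1-\alpha}$. In case (b), choose
$c < |m|$ with $\kappa < \gamma c^\alpha$. The sum is then at most $C e^{-\kappa t^\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Since $\log u \leq (u^\beta - 1)/\beta$, we have $m \leq m_\beta < 0$. So Theorem \ref{thm:erg} applies.
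Case (c) of Lemma \ref{lemma:rate} gives $\rho_1 < 1$ such that $\Lambda_t = P_t(x, \cdot) - \pi$
satisfies $\| \Lambda_t \| \leq C g(x) \rho_1^t$.

It remains to pass to the $g$-norm. Put $r = e^{\beta m_\beta} < 1$, so that $\E |A_t|^\beta = r^t$.
As $|\cdot|^\beta$ is subadditive, (\ref{eq:Z}) gives
$\E |Z|^\beta \leq \E |B_1|^\beta / (1-r) < \infty$. If $Z$ is taken independent of $(U,L)$, then
$A_t Z + B_t$ has law $\pi$, whence $\E |B_t|^\beta \leq 2 \E |Z|^\beta$. Thus $P_t g \leq r^t g + C_0$
with $C_0 = 1 + 2 \E |Z|^\beta$, and
\[
\| \Lambda_{2t} \|_g \leq |\Lambda_t| (P_t g)
\leq r^t \big( P_t g(x) + \pi(g) \big) + C_0 \| \Lambda_t \|
\leq C g(x) \max \{ r, \rho_1 \}^t. \qedhere
\]
\end{proof}

\subsection{The special case}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Clearly $m = -\theta$. The moment condition holds because $(\log J)^\alpha$ is exponential with
parameter $\gamma' > \gamma$. If $L$ has exactly one jump in $(0,1]$, at time $\tau$, then
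$\Phi_1(x) = e^{-\theta} x + e^{-\theta(1-\tau)} J$. Since $J$ has a positive continuous density on
$(1, \infty)$, the measures $P_1(x, \cdot)$, $|x| \leq R$, all dominate a fixed positive multiple of
Lebesgue measure on $[R+2, R+3]$. This proves (H).

Here $B_t \geq 0$ and $Z \geq 0$. Take $Z$ independent of $L$, so that $B_t + e^{-\theta t} Z$ has law
$\pi$. Choose $a \geq 1$ with $\p \{ Z \leq a \} \geq 1/2$. Then also $\p \{ B_t \leq a \} \geq 1/2$, and
\[
\| P_t(0, \cdot) - \pi \| \geq \p \{ B_t \leq a < B_t + e^{-\theta t} Z \}
\geq \tfrac12 \p \{ Z > a e^{\theta t} \}.
\]
By (\ref{eq:Z}), $Z$ stochastically dominates $B_1$. If $L$ jumps in $(0,1]$, then $B_1$ is at least
$e^{-\theta}$ times the first jump. Hence
\[
\p \{ Z > a e^{\theta t} \} \geq (1 - e^{-1}) \exp \{ -\gamma' (\theta t + \theta + \log a)^\alpha \},
\]
and the claim follows from the subadditivity of $u^\alpha$.
\end{proof}

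\end{document}
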